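\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bbox}{\hfill $\Box$\medskip}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf\Large Distributional bounds for the running time and accuracy of selection algorithms: the $n^{1/4}$ threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let any randomized algorithm make $C$ comparisons among $n$ distinct numbers in random order, and return one of them, of rank $\rho$. For $an\le m\le (n+1)/2$ we prove that
\[
P(C\le n+m-b,\ |\rho-m|\le\Delta)\le \frac{K(\Delta+1)n^{3/4}}{b}\quad\mbox{for all $b>0$ and $\Delta\ge0$,}
\]
where $K$ depends only on $a>0$. We use this inequality to determine how accurately selection can be performed with $cn$ comparisons. The best possible probability of returning the median is asymptotic to $\sqrt{2c/(\pi(1-c)n)}$ for $c<1$, is of exact order $n^{-1/4}$ throughout $1<c<3/2$, and tends to one for $c>3/2$. Locating the median to within $o(n^{1/4})$ ranks costs $(3/2+o(1))n$ comparisons, as does finding it exactly, while $(1+o(1))n$ suffice for any tolerance of larger order than $n^{1/4}$. For algorithms that may never exceed their tolerance the threshold is $\sqrt n$ instead. Exact selection with bounded error probability costs $n+m-\Theta(n^{3/4})$ comparisons at the median, and $n+m-\Theta(n^{2/3})$ at other fixed quantiles.
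\end{abstract}

\section{Introduction}
Consider a list of $n$ distinct numbers, called keys, in uniformly random order, and write $\rho(x)$ for the rank of the key $x$. A selection algorithm makes $C$ pairwise comparisons, chosen adaptively and possibly at random, and returns a key $Y$. For a target rank $m$, an integer tolerance $\Delta\ge0$ and a budget $N$, let
\begin{equation}\label{eq:def}
P_{n,m}(N,\Delta)=\sup P(|\rho(Y)-m|\le\Delta),
\end{equation}
the supremum being over all algorithms with $C\le N$. Since an algorithm may shuffle its input, \eqref{eq:def} is also the best success probability that can be guaranteed on every input. By symmetry we always take $m\le(n+1)/2$.

For Hoare's Quickselect \cite{Ho} the chance of finishing within a budget is well understood. When $m=o(n)$ the variable $C/n-1$ is asymptotically Dickman \cite{HT}, and Goldstein \cite{Go} bounded the error of that approximation for all $n$. When $m/n\to\alpha\in(0,1/2]$ the ratio $C/n$ has a limit law \cite{GR} with support $[1+\alpha,\infty)$, see \cite{FH}. The algorithm of Floyd and Rivest \cite{FR} attains the left endpoint, using $n+m+o(n)$ comparisons on average and with high probability \cite{Kw}. Cunto and Munro \cite{CM} proved that an algorithm that is always exactly right has $E[C]\ge n+m-O(1)$.

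These results do not say what can be achieved with a smaller budget, when one accepts a nearby rank or a chance of failure. We answer this question through a bound on the joint distribution of the running time and the error that holds for every algorithm.

\begin{theorem}\label{thm:main}
For every $a>0$ there is a constant $K$ such that, whenever $an\le m\le(n+1)/2$, every selection algorithm satisfies
\[
P(C\le n+m-b,\ |\rho(Y)-m|\le\Delta)\le\frac{K(\Delta+1)n^{3/4}}{b}\quad\mbox{for all $b>0$, $\Delta\ge0$.}
\]
\end{theorem}

The next theorem shows that this bound has the right order for every budget $cn$ with $1<c<1+\alpha$, and describes the regimes on either side. We let $Z$ be standard normal, and write $\asymp$ for equality up to positive constant factors for large $n$.

\begin{theorem}\label{thm:regimes}
Let $m/n\to\alpha\in(0,1/2]$ and fix $c>0$. The following hold uniformly in $\Delta\ge0$.
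\begin{enumerate}
\item[(i)] If $c<1$ then, with $s_c^2=\alpha(1-\alpha)(1-c)/c$,
\[
P_{n,m}(cn,\Delta)=(1+o(1))P\left(s_c\sqrt n\,|Z|\le\Delta+1/2\right).
\]
\item[(ii)] If $1<c<1+\alpha$ then
\[
P_{n,m}(cn,\Delta)\asymp\min\left\{1,\frac{\Delta+1}{n^{1/4}}\right\},
\]
and $P_{n,m}(cn,\Delta)\to1$ when $\Delta/n^{1/4}\to\infty$.
\item[(iii)] If $c>1+\alpha$ then $P_{n,m}(cn,\Delta)\to1$.
\end{enumerate}
\end{theorem}

Part (iii) is the result of \cite{FR} and \cite{Kw}. For fixed $p\in(0,1)$ let $N_p(n,m,\Delta)$ be the least budget for which \eqref{eq:def} is at least $p$, and let $P(|Z|\le z_p)=p$. By monotonicity in the budget, Theorem \ref{thm:regimes} gives
\[
\frac{N_p(n,m,\Delta)}{n}\longrightarrow
\begin{cases}
1+\alpha&\mbox{if $\Delta=o(n^{1/4})$,}\\
1&\mbox{if $\Delta/n^{1/4}\to\infty$ and $\Delta=o(\sqrt n)$,}\\[1ex]
\dfrac{\alpha(1-\alpha)z_p^2}{\alpha(1-\alpha)z_p^2+\delta^2}&\mbox{if $\Delta/\sqrt n\to\delta\in(0,\infty)$.}
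\end{cases}
\]
Thus the last $\alpha n$ comparisons improve the accuracy only by constant factors until nearly all of them have been made. The order in (ii) is attained by a single partitioning step of Quickselect followed by a correction.

For exact selection we can identify the order of the saving obtained by allowing errors. In particular, the exponent $3/4$ in Theorem \ref{thm:main} is also attained with a constant probability of success.

\begin{theorem}\label{thm:exact}
For every fixed $p\in(0,1)$,
\[
n+m-N_p(n,m,0)\asymp
\begin{cases}
n^{3/4}&\mbox{if $m=\lceil n/2\rceil$,}\\
n^{2/3}&\mbox{if $m/n\to\alpha\in(0,1/2)$.}
\end{cases}
\]
\end{theorem}

Requiring the output always to lie within the tolerance gives F.~Yao's problem \cite{Ya} of finding a `mediocre' element. Here the threshold is different.

\begin{theorem}\label{thm:sure}
Let $an\le m\le(n+1)/2$. If $|\rho(Y)-m|\le\Delta$ with probability one then, with $K$ depending only on $a>0$,
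\begin{equation}\label{eq:sure}
P(C\le n+m-b)\le\frac{K(\Delta+1)\sqrt n}{b}\quad\mbox{for all $b\ge n^{2/3}$.}
\end{equation}
If $m/n\to\alpha\in(0,1/2]$, the least value of $E[C]$ over such algorithms is $(1+\alpha+o(1))n$ when $\Delta=o(\sqrt n)$, and is $(1+o(1))n$ when $\Delta/\sqrt n\to\infty$ and $\Delta=o(n)$.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:sure} rest on a description of what a fast algorithm must leave undone. Call a key $x$ \emph{$t$-loose} if $|\rho(x)-\rho(Y)|>t$ and $x$ was never compared with a key whose rank is within $t$ of $\rho(Y)$, or lies between $\rho(Y)$ and $\rho(x)$. Such a key could be moved past the output without changing the result of any comparison made. Let $L_t$ be the number of $t$-loose keys.

\begin{theorem}\label{thm:loose}
Let $an\le m\le(n+1)/2$. With $K$ depending only on $a>0$, every selection algorithm satisfies, for all $b\ge n^{2/3}$ and $t\ge0$,
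\[
P(C\le n+m-b,\ |\rho(Y)-m|\le t,\ L_t<b/4)\le\frac{K(t+1)\sqrt n}{b}.
\]
\end{theorem}

This result explains the exponents. Saving $b$ comparisons leaves on the order of $b$ keys loose at the scale $t=b/\sqrt n$. Each contributes about $t/n$ to the variance of the rank of the output, whose standard deviation is therefore at least of order $b/n^{3/4}$.

Section \ref{sec:order} makes this reasoning precise and derives Theorems \ref{thm:main} and \ref{thm:sure} from Theorem \ref{thm:loose}, whose proof occupies Section \ref{sec:loose}. Theorems \ref{thm:regimes} and \ref{thm:exact} are proved in Sections \ref{sec:regimes} and \ref{sec:exact}. We do not determine the constant factor in part (ii) of Theorem \ref{thm:regimes}, nor treat the boundary $c=1$ or the ranks $m=o(n)$.

In related work, Dumitrescu \cite{Du} finds a mediocre element near the median with about $n$ expected comparisons when the tolerance is of order $n^{3/4}$, and Tang and Sun \cite{TS} show that tolerance can also help in the deterministic worst case. Counting the comparisons that straddle the target, by moving a key to the opposite side, is the idea of Cunto and Munro \cite{CM}; Section \ref{sec:loose} develops a version that holds with high probability and for all nearby thresholds at once. The use of the FKG inequality for partial orders goes back to Shepp \cite{Sh}. The accuracy of our correction step reflects the order of the remainder in the Bahadur--Kiefer representation of sample quantiles \cite{Ba}, \cite{Ki}.

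\section{The Final Partial Order and the Proofs of Theorems \ref{thm:main} and \ref{thm:sure}}\label{sec:order}
In this section and the next, $K$ is a constant depending only on $a$ that may change from line to line. When bounding probabilities from above we condition on the coin tosses of the algorithm, and so take it to be deterministic. We may assume $b\le2n$, since otherwise $\{C\le n+m-b\}$ is empty. By enlarging $K$ we may then also assume that $n$ is large.

\subsection{The conditional law of the rank}
Give the keys independent uniform values $U_1,\ldots,U_n$ on $[0,1]$. Let $\cT$ be the record of all comparisons made and their results. It determines $C$, $Y$ and a partial order on the keys. Given $\cT$, the values are uniform on the part of the cube consistent with that order, and the ranks form a uniformly chosen linear extension of it. If $d$ keys lie below $Y$ in the partial order and $d'$ lie above, the possible values of $\rho(Y)$ are exactly $d+1,\ldots,n-d'$. Set
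\[
\mu=E[\rho(Y)|\cT]\quad\mbox{and}\quad\sigma^2={\rm Var}(\rho(Y)|\cT).
\]

For $x\ne Y$, remove from $[0,1]$ the values of all keys that were compared with $x$, and let $J_x$ be the remaining interval that contains $U_x$. Given $\cT$ and all other values, $U_x$ is uniform on $J_x$. Let $p_x$ be the proportion of $J_x$ lying below $U_Y$, and put
\[
W=\sum_{x\ne Y}p_x(1-p_x).
\]

\begin{lemma}\label{lem:var}
We have $E[W|\cT]\le\sigma^2$, and $P(\rho(Y)=j|\cT)\le1/\sigma$ for all $j$.
\end{lemma}

\noindent\emph{Proof:} The continuous FKG inequality \cite{KR} states that if a density on a cube satisfies $f(u\vee v)f(u\wedge v)\ge f(u)f(v)$, then any two bounded, coordinatewise decreasing functions have non-negative covariance. Given $\cT$ and $U_Y$, the other values are uniform on a set closed under coordinatewise maxima and minima, so the inequality applies to the indicators $I_x=\ind(U_x<U_Y)$. As $\rho(Y)=1+\sum_{x\ne Y}I_x$,
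\[
\sigma^2\ge E[{\rm Var}(\rho(Y)|\cT,U_Y)|\cT]\ge\sum_{x\ne Y}E[{\rm Var}(I_x|\cT,U_Y)|\cT].
\]
Conditioning the term for $x$ on all values other than $U_x$ can only decrease it, and turns the inner variance into $p_x(1-p_x)$. This proves the first claim.

By Stanley's theorem \cite{St}, the rank of a given element in a uniform linear extension of a finite partial order has a log-concave probability mass function. By \cite[Theorem 1.1]{BMM}, a log-concave law on an interval of integers with variance $\sigma^2$ has no atom larger than $2/\sqrt{1+4\sigma^2}$. The second claim follows. \bbox

Let $\cS$ be the event that, for all $d\ge\log^2n$, any two keys whose ranks differ by $d$ have values at least $d/(2n)$ apart.

\begin{lemma}\label{lem:W}
We have $P(\cS^c)\le K/n$. If $t$ is an integer with $\log^2n\le t\le4\sqrt n$, then
\[
W\ge\frac{tL_t}{4n}\quad\mbox{on}\quad\cS\cap\{|\rho(Y)-m|\le t\}.
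\]
\end{lemma}

\noindent\emph{Proof:} The difference of two uniform order statistics $d$ places apart is distributed as the $d^{th}$ order statistic. It is therefore less than $d/(2n)$ with probability $P({\rm Bin}(n,d/(2n))\ge d)\le e^{-d/6}$, and a union bound gives the first claim.

If $x$ is $t$-loose then $J_x$ contains the values of the keys of ranks $\rho(Y)\pm t$. On $\cS$ both $p_x$ and $1-p_x$ are then at least $t/(2n)$, and one of them is at least $1/2$. \bbox

\subsection{Algorithms with and without errors}
\noindent\emph{Proof of Theorem \ref{thm:main}:} Let $\lambda=b/n^{3/4}\le2n^{1/4}$. We may assume $\Delta+1\le\lambda$, as otherwise the claim is trivial. In particular $b\ge n^{3/4}$. Let $B=\{C\le n+m-b\}$, and for integers $n^{1/4}\le t\le4\sqrt n$ define
\[
v(t)=\frac{bt}{128n}\le\frac t{64}\quad\mbox{and}\quad H_t=B\cap\{\sigma^2\le v(t),\ |\mu-m|\le t/2\}.
\]
These events are determined by $\cT$. On $H_t$, Lemma \ref{lem:var} and the inequalities of Markov and Chebyshev give
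\[
P\left(W\ge\frac{bt}{16n}\,\Big|\,\cT\right)\le\frac18\quad\mbox{and}\quad P(|\rho(Y)-m|>t\,|\,\cT)\le\frac{4v(t)}{t^2}\le\frac18.
\]
Hence, by Lemma \ref{lem:W} and Theorem \ref{thm:loose},
\begin{equation}\label{eq:H}
\frac34P(H_t)\le P(\cS^c)+P(B,\ |\rho(Y)-m|\le t,\ L_t<b/4)\le\frac{Kt\sqrt n}{b}.
\end{equation}

Let $t_j=2^j\lceil8n^{1/4}\rceil$, so that $t_j\ge4\Delta$, and let $J\ge0$ be least with $t_J\ge b/\sqrt n$. Then $t_J\le4\sqrt n$. Partition $B$ into the part $B_0$ where $\sigma^2\le v(t_0)$, the parts $B_j$ where $v(t_{j-1})<\sigma^2\le v(t_j)$ for $1\le j\le J$, and the part $B_\infty$ where $\sigma^2>v(t_J)$. We bound the contribution of each to the probability of success, that is, of $|\rho(Y)-m|\le\Delta$.

For $0\le j\le J$, success on $B_j\setminus H_{t_j}$ requires $|\rho(Y)-\mu|>t_j/4$. This has conditional probability at most $16v(t_j)/t_j^2\le1/(4t_0)$, so these disjoint sets together contribute at most $1/\lambda$. By \eqref{eq:H}, the set $H_{t_0}$ contributes at most $K/\lambda$.

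On the remaining sets we use the bound $(2\Delta+1)/\sigma$ on the conditional probability of success, from Lemma \ref{lem:var}. On $B_\infty$ we have $\sigma^2\ge\lambda^2/128$, so its contribution is at most $K(\Delta+1)/\lambda$. Finally, if $J\ge1$ then $t_J\le2b/\sqrt n$, and by \eqref{eq:H} the sets $B_j\cap H_{t_j}$ for $1\le j\le J$ contribute at most
\[
\sum_{j=1}^J\frac{2\Delta+1}{\sqrt{v(t_{j-1})}}\cdot\frac{Kt_j\sqrt n}{b}\le\frac{K(\Delta+1)n}{b^{3/2}}\sum_{j=1}^J\sqrt{t_j}\le\frac{K(\Delta+1)}{\lambda}.
\]
Adding these bounds proves the theorem. \bbox

\noindent\emph{Proof of Theorem \ref{thm:sure}:} As every possible rank of $Y$ is within $\Delta$ of $m$, at most $2\Delta$ keys are incomparable with $Y$ in the final partial order. A loose key $x$ is incomparable with $Y$, since a chain from $Y$ to $x$ would end with a comparison of $x$ with $Y$ or with a key between them. Thus $L_\Delta\le2\Delta$. Inequality \eqref{eq:sure} is trivial unless $\Delta<b/\sqrt n$. In that case $2\Delta<b/4$, and it follows from Theorem \ref{thm:loose} with $t=\Delta$.

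When $\Delta=o(\sqrt n)$, taking $b$ to be an arbitrarily small multiple of $n$ in \eqref{eq:sure} gives $E[C]\ge n+m-o(n)$, which is attained by the algorithm of \cite{FR}.

Now let $\Delta/\sqrt n\to\infty$ and $\Delta=o(n)$. The comparisons must connect at least $n-2\Delta$ keys, so $C\ge n-o(n)$. For the upper bound let $s=\lceil n^{3/2}/\Delta\rceil=o(n)$, and find the key of rank $\lceil ms/n\rceil$ among the first $s$ by the linear time algorithm of \cite{BFPRT}. Its rank in the whole list has mean $m+O(n/s)$ and variance $O(n^2/s)=o(\Delta^2)$. Compare it with all other keys and return it if its rank is acceptable. Otherwise, which happens with probability $o(1)$, apply \cite{BFPRT} to the whole list. The expected cost is $n+o(n)$. \bbox

\section{Proof of Theorem \ref{thm:loose}}\label{sec:loose}
The theorem concerns only ranks, so we may choose any continuous distribution for the values of the keys. Let $\theta=(m-1/2)/n\in[a/2,1/2]$ and give key $i$ the value
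\begin{equation}\label{eq:model}
X_i=\eps_iR_i,\quad\mbox{where}\quad R_i\sim{\cal U}[0,1],\quad P(\eps_i=-1)=\theta=1-P(\eps_i=1),
\end{equation}
all these variables being independent. We \emph{charge} each comparison to the key with the larger radius $R_i$. Given the radii, the result of a comparison depends only on the sign of the key charged.

Let $r=n^{-2/5}$. Call key $i$ \emph{central} if $R_i\le2r$, and \emph{remote} otherwise. Let $\cE$ be the event that at most $3n^{3/5}$ keys are central, and that every key with rank within $n^{5/9}$ of $m$ has radius at most $r$. Hoeffding's inequality, applied to the numbers of values in $[-2r,2r]$, below $-r$ and above $r$, gives $P(\cE^c)\le K/n$.

A remote key is \emph{opened} by the first comparison charged to it. Let $x_1,\ldots,x_\tau$ be the remote keys that are opened, in order of opening, and let $z_k$ be the other key in the comparison that opens $x_k$. Continue the sequence $x_{\tau+1},x_{\tau+2},\ldots$ with the remaining remote keys in order of index. Let $\cF_0$ be generated by all radii and the signs of the central keys. Obtain $\cF_k$ from $\cF_{k-1}$ by exposing the sign of $x_k$, if $x_k$ exists.

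From $\cF_{k-1}$ one can simulate the algorithm until it stops or requests its $k^{th}$ opening comparison. Hence $x_k$, the event $\{k\le\tau\}$, and $z_k$ on that event, are $\cF_{k-1}$ measurable. It follows that, given $\cF_k$, the unexposed signs are still independent with the law in \eqref{eq:model}.

The first lemma says that keys close to the target cannot be identified while many signs are unexposed.

\begin{lemma}\label{lem:predict}
If $0\le k\le n-6n^{3/5}$, $0\le t\le n^{5/9}$, and $z$ is an $\cF_k$ measurable key, then
\[
P(\cE,\ |\rho(z)-m|\le t)\le\frac{K(t+1)}{\sqrt{n-k}}.
\]
\end{lemma}

\noindent\emph{Proof:} On the event in question $z$ is central and at least $(n-k)/2$ remote keys are unexposed. Both conditions are $\cF_k$ measurable. When they hold, $\rho(z)$ is an $\cF_k$ measurable number plus the number of negative unexposed signs. The latter is conditionally binomial, with atoms at most $K/\sqrt{n-k}$. \bbox

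Fix an integer $q\le n$. For $y\in[-r,r]$, let $S(y)$ be the number of $k\le q\wedge\tau$ for which $y$ lies in the closed interval with endpoints $X_{z_k}$ and $X_{x_k}$. Let $\Lambda(y)$ be the number of $k\le q\wedge\tau$ with $X_{z_k}\le y$.

\begin{lemma}\label{lem:straddle}
For $n^{3/5}\le u\le n$, with probability at least $1-Kn/u^2$,
\[
S(y)\ge\theta(q\wedge\tau)+(1-2\theta)\Lambda(y)-u\quad\mbox{for all $y\in[-r,r]$.}
\]
\end{lemma}

\noindent\emph{Proof:} First consider the indices $k\le q\wedge\tau$ for which $z_k$ is central. Such an index is counted in $S(y)$ if $X_{z_k}\le y$ and $\eps_{x_k}=1$, or if $X_{z_k}>y$ and $\eps_{x_k}=-1$. Given $\cF_{k-1}$, this event has probability
\begin{equation}\label{eq:drift}
\theta+(1-2\theta)\ind(X_{z_k}\le y).
\end{equation}
These events depend on $y$ only through the set of central keys with values at most $y$, for which there are at most $n+1$ possibilities given $\cF_0$. By Azuma's inequality, the chance that for some $y$ the number that occur falls short of the sum of \eqref{eq:drift} by more than $u/2$ is at most $(n+1)e^{-u^2/(8n)}\le Kn/u^2$.

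Now let $A$ be the set of $k\le q\wedge\tau$ for which $z_k$ is remote. Such an index is counted for every $y$ if $x_k$ and $z_k$ have opposite signs. With $\xi_i=\ind(\eps_i=-1)-\theta$ we have the identity
\[
\ind(\eps_x\ne\eps_z)=\theta+(1-2\theta)\ind(\eps_z=-1)+(1-2\theta)\xi_x-2\xi_x\xi_z,
\]
whose first two terms agree with \eqref{eq:drift} when $z=z_k$ is remote. By Chebyshev's inequality it suffices to show that $\sum_{k\in A}\xi_{x_k}$ and $\sum_{k\in A}\xi_{x_k}\xi_{z_k}$ have second moments at most $Kn$.

The first sum has at most $n$ martingale differences, each bounded by one. So does the part of the second in which $z_k$ is exposed before $x_k$. The remaining part equals $\sum_j\xi_{x_j}G_{x_j}$, the sum being over all remote keys, where
\[
G_z=\sum_k\ind\big(k\in A,\ z_k=z,\ z\notin\{x_1,\ldots,x_{k-1}\}\big)\,\xi_{x_k}.
\]
Only indices $k<j$ contribute to $G_{x_j}$, which is therefore $\cF_{j-1}$ measurable. Moreover, for each fixed $z$, the variable $G_z$ is itself a sum of martingale differences. Using orthogonality twice,
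\[
E\Big(\sum_j\xi_{x_j}G_{x_j}\Big)^2\le\sum_{z=1}^nE[G_z^2]\le\sum_{z=1}^nE\,\#\{k\in A:z_k=z\}\le n.
\]
\bbox

\begin{lemma}\label{lem:set}
Let $n^{2/3}\le b\le2n$, $q=\lfloor n-b/4\rfloor$ and $0\le t\le4\sqrt n$. Outside an event of probability at most $K(t+1)\sqrt n/b$, the conditions $C\le n+m-b$ and $|\rho(Y)-m|\le t$ imply that $\cE$ holds, that $\tau>q$, and that there is a set $I\subset\{1,\ldots,q\}$ with
\[
|I|\ge\frac{3b}8+(1-2\theta)\Lambda(X_Y)
\]
having the following property. For $k\in I$ and $t\le t'\le4\sqrt n$, the key $x_k$ is $t'$-loose unless $|\rho(z_k)-m|\le2t'$.
\end{lemma}

\noindent\emph{Proof:} We discard three events. The first is $\cE^c$. The second is the failure of Lemma \ref{lem:straddle} with $u=b/8$, of probability at most $Kn/b^2$. The third is $\cE\cap\{\tau\le q,\ |\rho(Y)-m|\le t\}$. As $\{\tau\le q\}\in\cF_q$ and $Y$ is $\cF_q$ measurable there, Lemma \ref{lem:predict} bounds its probability by $K(t+1)/\sqrt b$. All three probabilities are at most $K(t+1)\sqrt n/b$.

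On what remains, the two conditions give $\tau>q$ and $|X_Y|\le r$. Let $I$ consist of the indices $k$ counted in $S(X_Y)$ for which $x_k$ is charged exactly once. Each of $x_1,\ldots,x_q$ is charged at least once, so at most $C-q$ of them are charged more often. Since $(1+\theta)q\ge n+m-3b/8-2$,
\begin{align*}
|I|&\ge\theta q+(1-2\theta)\Lambda(X_Y)-\frac b8-(n+m-b-q)\\
&\ge\frac b2-2+(1-2\theta)\Lambda(X_Y),
\end{align*}
which gives the bound claimed.

Let $k\in I$ and $|\rho(z_k)-m|>2t'$. Then $z_k$ is more than $t'$ ranks from $Y$, on the side opposite to $x_k$. Any other key compared with $x_k$ has a larger radius than $x_k$, so is remote and does not lie between $Y$ and $x_k$. On $\cE$ all remote keys, including $x_k$, are more than $t'$ ranks from $Y$. Hence $x_k$ is $t'$-loose. \bbox

\noindent\emph{Proof of Theorem \ref{thm:loose}:} The claim is trivial for $t>4\sqrt n$. Otherwise take $q$ as in Lemma \ref{lem:set}, and let $M$ be the number of $k\le q\wedge\tau$ with $|\rho(z_k)-m|\le2t$. By Lemma \ref{lem:predict},
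\[
E[M\ind(\cE)]\le\sum_{k=1}^q\frac{K(t+1)}{\sqrt{n-k+1}}\le K(t+1)\sqrt n,
\]
so $P(\cE,\ M\ge b/8)\le K(t+1)\sqrt n/b$. When the conclusion of Lemma \ref{lem:set} holds and $M<b/8$, we have $L_t\ge|I|-M\ge b/4$, as $\theta\le1/2$. \bbox

\section{Proof of Theorem \ref{thm:regimes}}\label{sec:regimes}
From here on constants may depend on $\alpha$ and $c$.

\subsection{The case $c>1$}
Part (iii) is known, and also follows from Lemma \ref{lem:FR} below with $s=n$. The upper bound in (ii) is Theorem \ref{thm:main} with $b=n+m-cn$. It remains to give an algorithm for (ii), which will work for every $c>1$.

Fix a small $\beta>0$ and a large $A$. Mark each key independently with probability $\beta$, and let $i=\lfloor\beta(m-A\sqrt n)\rfloor$. Find the $i^{th}$ smallest marked key and compare it with all other keys, thereby learning its rank, say $m-D$. Return the $(i+j)^{th}$ smallest marked key, where $j=\lceil\beta D\rceil$. If more than $2\beta n$ keys are marked, or a requested key does not exist, return an arbitrary key instead. Using \cite{BFPRT} for the two selections the cost is $n+O(\beta n)$, which is at most $cn$ for small $\beta$.

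List the marks in order of rank and extend them to an infinite Bernoulli sequence. The position $T_i$ of the $i^{th}$ mark is a sum of $i$ independent geometric variables, with mean $m-A\sqrt n+O(1)$ and variance at most $n/\beta$. Thus $D=m-T_i$ lies in $[A\sqrt n/2,3A\sqrt n/2]$ with probability at least $1-4/(\beta A^2)-o(1)$. In that case $i+j\le3\beta n/4$, and unless the number of marked keys falls outside $[3\beta n/4,2\beta n]$, which is exponentially unlikely,
\[
\rho(Y)-m=T_{i+j}-T_i-D.
\]
Given $D$, the right hand side is a shifted sum of $j\asymp\sqrt n$ independent geometric variables, with mean in $[0,1/\beta]$. By the local central limit theorem it takes each integer value in $[-n^{1/4},n^{1/4}]$ with probability at least a constant times $n^{-1/4}$. This proves the lower bound in (ii). If $\Delta/n^{1/4}\to\infty$, Chebyshev's inequality shows that the success probability is at least $1-4/(\beta A^2)-o(1)$, and $A$ is arbitrary. \bbox

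\subsection{The case $c<1$}
Write $g_c(\Delta)=P(s_c\sqrt n\,|Z|\le\Delta+1/2)$, and let $\phi_s$ be the centered normal density with variance $s^2$.

\begin{lemma}\label{lem:bb}
Let $\Theta\sim{\rm Beta}(a_n,b_n)$ and, given $\Theta$, let $V\sim{\rm Bin}(\nu_n,\Theta)$, where
\[
\frac{a_n+b_n}n\to c,\quad\frac{a_n}{a_n+b_n}\to\alpha\quad\mbox{and}\quad\frac{\nu_n}n\to1-c.
\]
Then $P(|V-j|\le\Delta)\le(1+o(1))g_c(\Delta)$ uniformly in integers $j$ and $\Delta\ge0$, with asymptotic equality when $j=E[V]+o(\sqrt n)$.
\end{lemma}

\noindent\emph{Proof:} The event $|\Theta-E\Theta|>n^{-1/5}$ has probability $o(n^{-1/2})$. Off this event the binomial local limit theorem gives, uniformly in $j$,
\[
\sqrt n\,P(V=j|\Theta)=\phi_s\big((j-\nu_n\Theta)/\sqrt n\big)+o(1),\quad s^2=(1-c)\alpha(1-\alpha).
\]
The variable $\nu_n(\Theta-E\Theta)/\sqrt n$ is asymptotically normal with variance $(1-c)^2\alpha(1-\alpha)/c=s_c^2-s^2$. As the translates of $\phi_s$ are uniformly bounded and Lipschitz, taking expectations yields
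\[
\sqrt n\,P(V=j)=\phi_{s_c}\big((j-EV)/\sqrt n\big)+o(1)\quad\mbox{uniformly in $j$.}
\]
Summation proves both claims when $\Delta=O(\sqrt n)$, since then $g_c(\Delta)\asymp(\Delta+1)/\sqrt n$. They are immediate from Chebyshev's inequality when $\Delta/\sqrt n\to\infty$, and uniformity follows by passing to subsequences. \bbox

For the lower bound in (i), fix $c'\in(0,c)$ and let $N=\lfloor c'n\rfloor$. Apply the algorithm of the previous subsection to the first $N$ keys with budget $cn$. With probability $1-o(1)$ it returns a key whose rank $J$ among them is $mN/n+O(n^{1/3})$. Given the relative order of these keys and the marks, $\rho(Y)-J$ has the law in Lemma \ref{lem:bb} with parameters $J$, $N+1-J$ and $n-N$. The conditional mean of $\rho(Y)$ is $J(n+1)/(N+1)=m+o(\sqrt n)$. Hence the success probability is at least $(1-o(1))g_{c'}(\Delta)$. As $P(|Z|\le x)$ is concave in $x\ge0$ we have $g_{c'}\ge(s_c/s_{c'})g_c$, and we let $c'\uparrow c$.

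For the upper bound we may assume $\Delta\le n^{3/5}$, as otherwise $g_c(\Delta)\to1$. We use \eqref{eq:model} with $\theta$ replaced by an independent
\[
\Theta\sim{\rm Beta}\big(n^{3/4}m/n,\ n^{3/4}(1-m/n)\big).
\]
The ranks are still uniformly distributed. Reveal all radii, and run the algorithm, exposing a sign whenever a comparison requires it. Then expose the sign of $Y$, and further signs in order of index, until exactly $k=\lfloor cn\rfloor+1$ are known. Let $S$ of these be negative, and let $\nu$ be the number of unexposed keys with radius larger than $R_Y$. Given this information $\Theta$ is again beta distributed, its parameters increased by $S$ and $k-S$, and $\rho(Y)$ is a known number plus a ${\rm Bin}(\nu,\Theta)$ variable.

Let $\eta=n^{-1/10}$. By Chebyshev's inequality $P(|\Theta-m/n|>\eta)\le n^{-11/20}$. Given $\Theta$ within $\eta$ of $m/n$, Hoeffding's inequality shows that the following all hold with probability $1-O(1/n)$, for a suitable $K$: we have $|S-km/n|\le2\eta n$, every key of rank within $n^{3/5}$ of $m$ has radius at most $K\eta$, and at most $2K\eta n$ keys have such a radius. So, apart from an event of probability $o(n^{-1/2})=o(g_c(\Delta))$, success implies
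\[
|S-km/n|\le2\eta n\quad\mbox{and}\quad n-k-2K\eta n\le\nu\le n-k.
\]
These conditions depend only on the revealed information. When they hold, Lemma \ref{lem:bb} bounds the conditional probability of success by $(1+o(1))g_c(\Delta)$, uniformly. This completes the proof of Theorem \ref{thm:regimes}. \bbox

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}
Both algorithms below apply the method of Floyd and Rivest \cite{FR} to the first $s$ keys, the \emph{main} keys, and economize on the others, the \emph{reserve}. In analyzing them we identify the keys with independent uniform values. An algorithm returns an arbitrary key if a step cannot be carried out or would exceed its budget.

\begin{lemma}\label{lem:FR}
Let $m/n\to\alpha\in(0,1/2]$ and $n/2\le s\le n$. With probability $1-o(1)$, using $(1+m/n)s+O(n^{3/5})$ comparisons among the main keys, one can find main keys
\[
w^\pm=m/n\pm(1+o(1))n^{-3/7}\log n,
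\]
determine which main keys lie below $w^-$ and which above $w^+$, and place the rest in a sorted list. This list contains all main keys whose rank among the main keys is within $n^{4/7}$ of $ms/n$.
\end{lemma}

\noindent\emph{Proof:} Let $s_1=\lceil n^{4/7}\rceil$, $s_2=\lceil n^{6/7}\rceil$ and $s_3=s$, and sort the first $s_1$ keys. For $i=1,2$ let $w_i^\pm$ have ranks $\lfloor ms_i/n\pm\sqrt{s_i}\log n\rfloor$ among the first $s_i$ keys. Compare each of the next $s_{i+1}-s_i$ keys with $w_i^+$ and, if smaller, with $w_i^-$, and insert those in between into the sorted list by binary search.

By Chebyshev's inequality, with probability $1-o(1)$ we have $w_i^\pm=m/n\pm(1+o(1))s_i^{-1/2}\log n$. The second pair then lies inside the first and can be read from the list. Also with probability $1-o(1)$, stage $i$ inserts $O(n^{4/7}\log n)$ keys and makes $(s_{i+1}-s_i)m/n+O(n^{4/7}\log n)$ comparisons with $w_i^-$, and the ranks of $w_2^\pm$ among the main keys are $ms/n\pm(1+o(1))sn^{-3/7}\log n$. Take $w^\pm=w_2^\pm$. \bbox

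\subsection{The median}
Theorem \ref{thm:main} with $\Delta=0$ gives $n+m-N_p(n,m,0)\le Kn^{3/4}/p$. For the opposite bound fix a large $A$, and let
\[
h=\lceil n^{1/4}\rceil,\quad\ell=2\lceil A\sqrt n/h\rceil+1\quad\mbox{and}\quad g=\Big\lfloor\frac n{20\ell}\Big\rfloor\sim\frac{n^{3/4}}{40A}.
\]
The reserve consists of $\ell$ groups of $g$ keys, so that $s=n-\ell g$. Apply Lemma \ref{lem:FR}. For $0\le j\le\ell+1$ let the pivot $v_j$ be the key of rank $\lfloor s/2\rfloor+(j-(\ell+1)/2)h$ among the main keys. For $1\le j\le\ell$ compare every key of group $j$ with $v_j$.

We now close groups one at a time, keeping an interval $i,\ldots,j$ of pending groups, initially $1,\ldots,\ell$. For a listed key $y\in[v_{i-1},v_{j+1}]$, let $\widehat\rho(y)$ be the number of keys at most $y$ outside the pending groups, plus the number of keys in pending groups that lie below their own pivots. While $i<j$, proceed as follows.
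\begin{itemize}
\item If $\widehat\rho(v_j)\ge m+(j-i)h/2$, compare the keys of group $j$ that lie below $v_j$ with $w^-$, insert those above $w^-$ into the list, and decrease $j$ by one.
\item Otherwise compare the keys of group $i$ that lie above $v_i$ with $w^+$, insert those below $w^+$ into the list, and increase $i$ by one.
\end{itemize}
At all times each key outside the pending groups is listed, or known to lie below $v_{i-1}$, or known to lie above $v_{j+1}$. Thus $\widehat\rho$ is available without further comparisons. When $i=j$, return the listed key in $[v_{j-1},v_{j+1}]$ with $\widehat\rho=m$. The last group is never closed.

Suppose that the conclusions of Lemma \ref{lem:FR} hold, and that
\begin{enumerate}
\item[(a)] the median lies in $(v_0,v_{\ell+1})$;
\item[(b)] each interval $(v_j,v_{j+1})$ contains at most $h/4$ reserve keys;
\item[(c)] for no $j$ does $(v_{j-1},v_{j+1})$ contain both the median and a key of group $j$.
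\end{enumerate}
By (b), $|\widehat\rho-\rho|\le(j-i)h/4$ on $[v_i,v_j]$, while $\widehat\rho(v_j)-\widehat\rho(v_i)\ge(j-i)h$. Hence $\rho(v_j)>m$ in the first case of the loop and $\rho(v_i)<m$ in the second. By (a) and induction the median remains in $(v_{i-1},v_{j+1})$. When $i=j$, condition (c) shows that all keys in that interval are listed and that $\widehat\rho=\rho$ there, so the output is correct.

By Chebyshev's inequality for uniform order statistics, (a) fails with probability $O(A^{-2})$. By Chernoff bounds, with probability $1-o(1)$ all gaps $v_{j+1}-v_j$ are at most $2h/n$. Each then receives a binomial number of reserve keys with mean at most $h/10$, so (b) fails with probability $o(1)$. For (c), condition on the main keys and on the unordered set of reserve values. At most two intervals $(v_{j-1},v_{j+1})$ contain the median. Under (b) each holds at most $h/2$ reserve values, and each value belongs to group $j$ with probability $1/\ell$. So (b) holds and (c) fails with probability at most $h/\ell\sim1/(2A)$. For large $A$ the output is therefore correct with probability greater than $p$.

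Finally, with probability $1-o(1)$ each group has $g/2+O(\sqrt g\log n)$ keys on either side of its pivot, and $O(n^{4/7}\log n)$ keys in all lie between $w^-$ and $w^+$. The total cost is then
\[
\frac{3s}2+\ell g+\frac{(\ell-1)g}2+O(n^{5/8}\log n)=\frac{3n}2-\frac g2+o(n^{3/4}),
\]
so the budget $3n/2-n^{3/4}/(100A)$ suffices. \bbox

\subsection{The case $\alpha<1/2$}
For the algorithm, take a reserve of $g=\lfloor\kappa n^{2/3}\rfloor$ keys and apply Lemma \ref{lem:FR} with $s=n-g$. Let $v$ have rank $i=\lfloor ms/n\rfloor$ among the main keys. Compare all reserve keys with $v$, and let $H$ of them be smaller. Return the key of rank $m-H$ among the main keys. It is correct unless a reserve key lies between it and $v$.

The variable $m-H-i$ has mean $O(1)$ and variance $O(g)$, so it exceeds $A\sqrt g$ in absolute value with probability $O(A^{-2})$. The expected number of reserve keys between the main keys of ranks $i\pm\lceil A\sqrt g\rceil$ tends to $2A\kappa^{3/2}$. Choosing $A$ large and then $\kappa$ small, we succeed with probability greater than $p$ on the budget
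\[
(1+m/n)s+g+O(n^{3/5})=n+m-(\alpha\kappa+o(1))n^{2/3}.
\]

Conversely, suppose a deterministic algorithm with $C\le n+m-b$ has $P(\rho(Y)=m)\ge p$, where $b=An^{2/3}$ with $A\ge1$ fixed. We use the notation of Section \ref{sec:loose}, with $q=\lfloor n-b/4\rfloor$, and obtain the uniform values of Section \ref{sec:order} by applying to the $X_i$ their distribution function. Let $w=64/p^3$. By Lemma \ref{lem:var},
\[
P(\rho(Y)=m,\ \sigma>4/p)\le p/4\quad\mbox{and}\quad P(\sigma\le4/p,\ W>w)\le p/4.
\]
Hence there is an event $\Omega$ of probability at least $p/2-o(1)$ on which $\rho(Y)=m$ and $W\le w$, and on which $\cS$ and the conclusions of Lemma \ref{lem:set} with $t=0$ hold. As $\alpha<1/2$, there is a $\gamma>0$ depending only on $\alpha$ such that $|I|\ge2\gamma(b+\Lambda(X_Y))$ on $\Omega$.

For $0\le j\le\log_2n$ let
\[
b_j=2^jb\quad\mbox{and}\quad t_j=\Big\lceil\frac{4wn}{\gamma b_j}+\log^2n\Big\rceil.
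\]
Consider the central keys among $z_1,\ldots,z_{q\wedge\tau}$, counted with multiplicity. Call a central key $y$ a \emph{$j$-candidate} if fewer than $2b_j$ of them have value at most $X_y$, and at least $\gamma b_j$ of them lie within $2t_j$ places of $y$ in the order of all central keys. The set of candidates is $\cF_q$ measurable.

On $\Omega$ the output is a candidate. Indeed, choose $j$ with $b_j\le b+\Lambda(X_Y)<2b_j$, which gives the first condition. By Lemma \ref{lem:W} we have $L_{t_j}\le4wn/t_j\le\gamma b_j$. So by Lemma \ref{lem:set} at least $\gamma b_j$ indices $k\in I$ satisfy $|\rho(z_k)-m|\le2t_j$, and on $\cE$ these $z_k$ are central.

There are few candidates. Let $y^*$ be the largest $j$-candidate. Each $j$-candidate at least $2t_j$ places below $y^*$ counts at least $\gamma b_j$ of the fewer than $2b_j$ terms $z_k$ that are central and have value at most $X_{y^*}$. Each such term is counted by at most $4t_j+1$ keys. Thus there are at most $2t_j+2(4t_j+1)/\gamma$ of the $j$-candidates, and at most $K(wn/b+\log^3n)$ candidates in all. Applying Lemma \ref{lem:predict} with $k=q$ and $t=0$ to each in turn,
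\[
\frac p2-o(1)\le P(\Omega)\le\frac{K(wn/b+\log^3n)}{\sqrt b}=\frac{Kw}{A^{3/2}}+o(1).
\]
This is false for large $A$. Hence $n+m-N_p(n,m,0)=O(n^{2/3})$, completing the proof of Theorem \ref{thm:exact}. \bbox

\end{document}
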